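\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\es}{\varnothing}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}

\begin{document}

\begin{center}
\textbf{\large Isomorphism of Face Lattices of Convex Polytopes\\ is Decidable in Polynomial Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract}
Kaibel and Schwartz (2003) leave open the complexity of two isomorphism problems: for convex polytopes of arbitrary dimension given by their face lattices, and for skeleta of simplicial polytopes of fixed dimension. We settle both. The first problem is solvable in polynomial time; we even compute a canonical form and the automorphism group, and we decide self-duality. The second problem is graph isomorphism complete in each dimension at least $4$. One step of the first proof resembles the way in which Doignon (2018) reads the automorphisms of a polytope on the neighborhood of a single vertex, and the second proof adapts his encoding of a graph.

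\medskip

\noindent\textbf{Keywords} Convex polytope, face lattice, isomorphism, canonical form, automorphism group

\medskip

\noindent\textbf{AMS-classification} 52B05; 52B15; 05C60; 68Q25

\section{Introduction}\label{sect_intro}

Two convex polytopes are \textsl{combinatorially isomorphic} when their lattices of faces are isomorphic. \citet{KS} prove that deciding combinatorial isomorphism from the vertex-facet incidences is graph isomorphism complete, and that it takes polynomial time in any fixed dimension. They ask what happens when the dimension is arbitrary and the input consists of the whole face lattices. This question and its special case on self-duality are the open problems ``Polytope Isomorphism'' and ``Selfduality of Polytopes'' in the list of \citet{KP03}.

The general algorithm of \citet{Babai} gives a quasipolynomial bound. One may also try all possible images of a maximal chain, but a simplex with $N$ faces already has $N^{\Theta(\log\log N)}$ maximal chains. We obtain a polynomial bound, and we obtain it for the computation of a canonical form. We write $[k]$ for $\{1,\dots,k\}$.

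\begin{theorem}\label{thm_main}
There is a deterministic algorithm which, given the face lattice $L$ of a convex polytope of any dimension, runs in time polynomial in $|L|$ and returns:
\begin{enumerate}[\quad\rm(i)]
\item a lattice $L^*$ on the set $[\,|L|\,]$, in such a way that two face lattices $L_1$, $L_2$ are isomorphic if and only if $L_1^*=L_2^*$;
\item an isomorphism from $L^*$ to $L$;
\item generators for the automorphism group of $L$.
\end{enumerate}
In particular, combinatorial isomorphism and self-duality of polytopes given by their face lattices are decidable in polynomial time.
\end{theorem}

The \textsl{skeleton} of a polytope is the graph formed by its vertices and edges. \citet{KS} note that isomorphism of skeleta of simple polytopes of fixed dimension is decidable in polynomial time, and they leave the simplicial case open. Here the answer is of the opposite kind, and its proof is much shorter.

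\begin{theorem}\label{thm_skeleton}
For each fixed $d\ge4$, the isomorphism problem for skeleta of simplicial $d$-polytopes is graph isomorphism complete. Moreover, each finite group is isomorphic to the automorphism group of the skeleton of some simplicial $4$-polytope.
\end{theorem}

One step in our proof of Theorem~\ref{thm_main} resembles the proof by \citet{Doignon} that each finite group is the group of a binary polytope. He turns a graph into a polytope with one vertex for each node, one for each link, and one at the origin. An automorphism fixing the origin permutes the neighbors of the origin. This permutation determines the rest, because any other vertex completes a quadrilateral of which three vertices are known. Whether a permutation of the neighbors extends to the polytope thus becomes the question whether it preserves a relation, namely the graph. (For simple polytopes, a similar propagation appears in \citealp{KS}.)

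In Section~\ref{sect_numbering} we run a similar argument in an arbitrary polytope, with intervals of length $2$ in place of quadrilaterals. It reduces Theorem~\ref{thm_main} to finding normal forms of relations under automorphisms of a vertex figure. After recalling some tools in Section~\ref{sect_cosets}, we show in Section~\ref{sect_halving} that any face lattice can be cut into two halves whose sizes are at most the square root of its own size. Section~\ref{sect_normal} derives the normal forms from this fact. Section~\ref{sect_skeleton}, which is independent of the others, proves Theorem~\ref{thm_skeleton} by carrying out the encoding of a graph in fixed dimension.

Several techniques in Sections~\ref{sect_normal} and~\ref{sect_numbering} come from the literature on graph isomorphism. Extending a group layer by layer is due to \citet{Luks82}, canonical placements to \citet{BL}, the use of cosets as labels to \citet{Miller}, and the halving of a set to \citet{Luks99}. The closest earlier work is that of \citet{SW}, who canonize objects on a $k$-element set in time $2^{O(k)}$ times a polynomial in their size. They essentially cover Lemma~\ref{lem_pairs} and Proposition~\ref{prop_normal} for Boolean lattices, that is, for the figure at a simple vertex, and we follow their principle of replacing a subobject with a coset. A general polytope need have neither a simple vertex nor a simplex facet. Corollary~\ref{cor_halving} and Lemma~\ref{lem_doubling} allow us to do without them.

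\section{Computing with Cosets}\label{sect_cosets}

Maps compose from right to left. A \textsl{coset} is a set $tA$ of bijections, where $A$ is a permutation group on the domain of the bijection $t$. We store it by means of $t$ and generators for $A$. When a group also acts on some further set, we store the action of the generators and adjoin that set to the domain. The following tasks take polynomial time \citep[see][]{Seress}:
\begin{enumerate}[\qquad-~]
\item finding orbits, and reducing the number of generators to at most the square of the size of the domain (which we do tacitly after each operation);
\item finding the elements of a coset that map given points to given images (they form a coset or the empty set), and in particular finding pointwise stabilizers;
\item finding the smallest coset that contains given cosets $t_iA_i$ (it is $t_1A$, where $A$ is generated by all the $A_i$ and $t_1^{-1}t_i$).
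\end{enumerate}

A coset $tA$ of permutations of $[k]$ has a \textsl{code} which does not depend on the way it is stored. The code lists the lexicographically least element of $tA$ and then, for all $i<j$, the least element of $A$ that fixes $1,\dots,i-1$ and maps $i$ to $j$, when there is one. The latter elements generate $A$, so the code determines the coset. It is found in polynomial time by prescribing images one at a time.

Let a permutation group $G$ act on a set $Y$. A \textsl{placement} assigns to each $y\in Y$ a nonempty subset $c(y)$ of $G$ such that
\begin{enumerate}[\qquad(P1)]
\item $c(gy)=g\,c(y)$ for all $g\in G$;
\item the element $y^*=t^{-1}y$ is the same for all $t\in c(y)$.
\end{enumerate}
The \textsl{normal form} $y^*$ then depends only on the orbit of $y$. Moreover
\begin{equation}\label{eq_coset}
c(y)=\{t\in G \mid ty^*=y\},
\end{equation}
so that $c(y)$ is a coset. Indeed, if $ty^*=y$ and $t_0\in c(y)$, then $tt_0^{-1}$ fixes $y$, and (P1) gives $t\in c(y)$.

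\section{Halving any Face Lattice}\label{sect_halving}

We denote by $\zero$ and $\one$ the extreme elements of a lattice, and we write $a\lessdot b$ when $b$ covers $a$. A \textsl{flag} is a maximal chain. We call a finite graded lattice \textsl{admissible} when
\begin{enumerate}[\qquad-~]
\item each interval of length $2$ has exactly two middle elements;
\item in each interval, any two flags are joined by a sequence of flags in which consecutive members differ in only one element.
\end{enumerate}
Face lattices of convex polytopes are admissible \citep[see][Chapters~1 and~2]{MS}, and we use no other property of them. Intervals of admissible lattices are admissible.

\begin{lemma}\label{lem_rigid}
Two isomorphisms from one admissible lattice to another are equal as soon as they agree on one flag.
\end{lemma}

\begin{proof}
If they agree on a flag, then by the first condition they agree on each flag that differs from it in one element. By the second condition they agree on all flags.
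\end{proof}

The first assertion of the next lemma is a case of a theorem of \citet{Bjorner}. We include a proof.

\begin{lemma}\label{lem_product}
Let $a\le x\le b$ in an admissible lattice $L$. Then some $y\in L$ satisfies $x\wedge y=a$ and $x\vee y=b$. Consequently,
$$
\big|[\zero,x]\big|\cdot\big|[x,\one]\big|\;\le\;|L|.
$$
\end{lemma}

\begin{proof}
Take $y$ maximal in $[a,b]$ subject to $x\wedge y=a$, and suppose that $z=x\vee y$ differs from $b$. Let $w$ be minimal in $[y,b]$ subject to $w\not\le z$; thus $w>y$. If $w$ does not cover $y$, there is an interval $[u,w]$ of length $2$ with $u\ge y$. Its two middle elements lie below $z$ by minimality, and hence so does their join $w$, which is false. Therefore $y\lessdot w$, and so $z\wedge w=y$. This gives $x\wedge w=x\wedge z\wedge w=a$, against the maximality of $y$.

Thus the mapping $y\mapsto(x\wedge y,\,x\vee y)$ sends $L$ onto $[\zero,x]\times[x,\one]$.
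\end{proof}

\begin{corollary}\label{cor_halving}
An admissible lattice with $s\ge2$ elements contains elements $a\lessdot b$ such that each of $[\zero,a]$ and $[b,\one]$ has at most $\sqrt s$ elements.
\end{corollary}

\begin{proof}
Along any flag, let $b$ be the first element with $|[\zero,b]|>\sqrt s$. Then $b\ne\zero$. Take for $a$ its predecessor in the flag, and apply Lemma~\ref{lem_product} with $x=b$.
\end{proof}

\section{Building a Normal Form for any Relation}\label{sect_normal}

In this section $M$ is an admissible lattice on the set $[n]$, and $K=\Aut(M)$. Our goal is the following statement.

\begin{proposition}\label{prop_normal}
Let a subgroup $G$ of $K$ act on a finite, nonempty, linearly ordered set $\Omega$. There is a placement $c$ for the action of $G$ on the subsets of $\Omega$ such that
\begin{enumerate}[\quad\rm(i)]
\item $c$ is determined by $M$, $G$, $\Omega$ and the action (it does not depend on a choice of generators);
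\item from these data and a subset $R$ of $\Omega$, the coset $c(R)$ is computable in time polynomial in $n+|\Omega|$.
\end{enumerate}
\end{proposition}

The order on $\Omega$ only serves to make choices, and $G$ need not preserve it.

The proof involves the direct powers $K^r$, which we view as permutation groups on $r$ disjoint, consecutively numbered copies of $M$. An \textsl{interval} now means an interval in one of the copies. The \textsl{cut} of an interval $[p,q]$ with $p\ne q$ is the lexicographically first pair $a\lessdot b$ in it that satisfies Corollary~\ref{cor_halving}, and its \textsl{halves} are $[p,a]$ and $[b,q]$. A one-element interval has no cut, and both of its halves are the interval itself. The union of the two halves always contains a flag of the interval.

Both recursions below pass from intervals to their halves and stop at one-element intervals. At depth $\ell$ the intervals have at most $n^{1/2^\ell}$ elements. For $n=1$ there is no recursion, and for $n\ge2$ each depth $\ell$ that occurs satisfies
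\begin{equation}\label{eq_depth}
2^\ell\;\le\;2\log_2 n.
\end{equation}

\begin{lemma}\label{lem_pairs}
To any two cosets $D$, $C$ in $K^r$ one can assign a coset $D\triangleright C\subseteq D$, computable in time polynomial in $n+r$, such that
\begin{enumerate}[\quad\rm(i)]
\item $(gD)\triangleright(gC)=g\,(D\triangleright C)$ for all $g\in K^r$;
\item the coset $t^{-1}C$ is the same for all $t\in D\triangleright C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a coset $Q$ in $K^r\times K^r$ is \textsl{pinned} on the interval $I=[p,q]$ when $t(p)$, $t(q)$, $u^{-1}t(p)$ and $u^{-1}t(q)$ are independent of $(t,u)\in Q$. For such $Q$ and $I$ we define a coset $\rho(Q,I)\subseteq Q$ on which the restriction of $u^{-1}t$ to $I$ is constant.

If $p=q$, put $\rho(Q,I)=Q$. Otherwise let $a\lessdot b$ be the cut of $I$, and partition $Q$ according to the value of $(t(a),t(b))$. There are at most $|I|^2$ parts, because the interval $t(I)$ is constant on $Q$. In each part, keep the pairs for which $(u^{-1}t(a),u^{-1}t(b))$ is lexicographically least. The pairs kept are obtained by prescribing the images of two points under $t$ and of two points under $u$. So they form a coset $Q'$, which is pinned on both halves of $I$. Put
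$$
Q''=\rho\big(\rho(Q',[p,a]),\,[b,q]\big).
$$
On $Q''$ the restriction of $u^{-1}t$ to the two halves is constant, and by Lemma~\ref{lem_rigid} so is its restriction to $I$. Let $\pi$ be the lexicographically least restriction obtained from the various parts. We define $\rho(Q,I)$ as the smallest coset containing all the $Q''$ that yield $\pi$.

To see that $u^{-1}t$ restricts to $\pi$ throughout $\rho(Q,I)$, it suffices to check that the pairs in $Q$ with this property form a coset. Let $(t_0,u_0)$ be one of them, and write $Q=(t_0,u_0)A$. For $(\alpha,\beta)\in A$ we have $\alpha(I)=I$. The pair $(t_0\alpha,u_0\beta)$ has the property exactly when $\pi\alpha=\beta\pi$ on $I$, and this equation defines a subgroup of $A$.

Left multiplication by $(g,g)$ does not change $u^{-1}t$, and it carries the parts of $Q$ to those of $(g,g)Q$. By induction, $\rho((g,g)Q,I)=(g,g)\rho(Q,I)$. The number of calls at depth $\ell$ is at most $\prod_{j<\ell}2n^{2/2^j}\le2^\ell n^4$. By \eqref{eq_depth} and Section~\ref{sect_cosets}, the running time is polynomial.

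Now $D\times C$ is pinned on each of the $r$ copies of $M$. Apply $\rho$ for these copies in turn, and let $D\triangleright C$ be the first projection of the resulting coset. Assertion~(i) follows from the previous paragraph. On the resulting coset $t^{-1}u$ is constant, and the group $u^{-1}C$ is the same for all $u\in C$. Hence $t^{-1}C=(t^{-1}u)(u^{-1}C)$ is constant.
\end{proof}

In the main recursion, a group $G\le K^r$ acts on a set $\Omega$ and comes with two intervals $I_1$, $I_2$ subject to the following condition:
\begin{quote}
[*]~the intervals $I_1$ and $I_2$ are invariant under $G$, and each element of $G$ that fixes both of them pointwise acts trivially on $\Omega$.
\end{quote}
Halving produces four intervals. We will treat them one at a time, and the next lemma will restore Condition~[*] with only two.

\begin{lemma}\label{lem_doubling}
Let $A\le K^r$ act on a set $\Delta$ and leave an interval $W$ invariant. Let $N$ be a normal subgroup of $A$ which is transitive on $\Delta$, and assume that the elements of $N$ fixing $W$ pointwise act trivially on $\Delta$. Let $H$ be the stabilizer in $A$ of a point $\delta\in\Delta$, and let the group
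$$
\widetilde A=\{(g,h)\in A\times H\mid gN=hN\}\;\le\;K^{2r}
$$
act on $\Delta$ through its first coordinate. Then the first projection maps $\widetilde A$ onto $A$, and $\widetilde A$ satisfies Condition~{\rm[*]} for $\Delta$ and the two copies of $W$.
\end{lemma}

\begin{proof}
The transitivity of $N$ gives $A=NH$, whence the first assertion. The pointwise stabilizer $Z$ of $W$ in $A$ is normal in $A$, and $N\cap Z$ acts trivially on $\Delta$. Take $(g,h)\in\widetilde A$ with $g,h\in Z$. Then $h^{-1}g\in N\cap Z$, so $g\delta=h\delta=\delta$. For $x\in N$, the commutator of $g$ and $x$ lies in $N\cap Z$, so $gx\delta=xg\delta=x\delta$. As $N$ is transitive, $g$ fixes all points of $\Delta$.
\end{proof}

The group $\widetilde A$ is easy to compute, since it is generated by $N\times\{1\}$ and the pairs $(h,h)$ with $h$ among the generators of $H$.

\begin{proof}[Proof of Proposition~\ref{prop_normal}]
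We treat objects more general than subsets. A \textsl{letter} is a pair $(w,C)$ formed by a binary word $w$ and a coset $C$ in $K^r$, and $g\in K^r$ acts on letters by $g(w,C)=(w,gC)$. If $G\le K^r$ acts on a linearly ordered set $\Omega$, a \textsl{string} on $\Omega$ is a mapping $f$ from $\Omega$ to letters, and $G$ acts on strings by
$$
(gf)(x)=g\big(f(g^{-1}x)\big).
$$
The \textsl{code} of a string is a binary word which lists, in order and with separators, its words and the codes of its cosets.

For all $G$, $\Omega$, $I_1$, $I_2$ satisfying [*] we define a placement on the strings, by induction on $s=\max\{|I_1|,|I_2|\}$. The proposition is the case $r=1$ and $I_1=I_2=M$, where a subset $R$ is represented by the letters $(1,G)$ on $R$ and $(0,G)$ elsewhere.

\smallskip

\textsl{Trivial actions.} Suppose that $G$ acts trivially on $\Omega$, and let $C_1,\dots,C_m$ be the cosets in the string $f$, in order. By Lemma~\ref{lem_pairs},
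\begin{equation}\label{eq_trivial}
f\;\longmapsto\;\big(\cdots((G\triangleright C_1)\triangleright C_2)\cdots\big)\triangleright C_m
\end{equation}
is a placement. When $s=1$, Condition~[*] forces the action to be trivial, and we use \eqref{eq_trivial}. From now on $s\ge2$.

\smallskip

\textsl{A chain of subgroups.} Let $G_0$ be the subgroup of $G$ that fixes each element in the cuts of $I_1$ and $I_2$. Its index is at most $s^4$. It leaves invariant the four halves $W_1,\dots,W_4$ of $I_1$ and $I_2$, each of which has at most $\sqrt s$ elements. For $1\le i\le4$, let $G_i$ be the pointwise stabilizer of $W_1\cup\dots\cup W_i$ in $G_0$; it is normal in $G_0$.

For $0\le i\le4$, let $\Omega_i$ be the set of orbits of $G_i$ on $\Omega$, ordered by their least elements. The group $G_0$ acts on each $\Omega_i$, and it acts trivially on $\Omega_0$. By Lemma~\ref{lem_rigid} the group $G_4$ fixes $I_1$ and $I_2$ pointwise, so by [*] we may identify $\Omega_4$ with $\Omega$.

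\smallskip

\textsl{Passing from $\Omega_i$ to $\Omega_{i-1}$.} For $1\le i\le4$ we construct an injective mapping $f\mapsto f'$, from strings on $\Omega_i$ to strings on $\Omega_{i-1}$, which commutes with the action of $G_0$.

Consider an orbit of $G_0$ on $\Omega_{i-1}$. Let $B$ be its first member, $A$ the stabilizer of $B$ in $G_0$, and $\Delta$ the set of members of $\Omega_i$ contained in $B$. Lemma~\ref{lem_doubling} applies with $N=G_{i-1}$, $W=W_i$ and $\delta$ the first member of $\Delta$: indeed $G_{i-1}$ is transitive on $B$, and its elements fixing $W_i$ pointwise form $G_i$. Since $|W_i|<s$, induction gives a placement $\tilde c$ for $\widetilde A$ acting on strings on $\Delta$, with cosets in $K^{2r}$.

For a string $\varphi$ on $\Delta$ with cosets in $K^r$, let $\tilde\varphi$ result from replacing each letter $(w,C)$ with $(w,C\times A)$. This replacement is injective, and $(g,h)\tilde\varphi=\widetilde{g\varphi}$ for $(g,h)\in\widetilde A$. As $\widetilde A$ projects onto $A$, the first projection $c_B(\varphi)$ of $\tilde c(\tilde\varphi)$ defines a placement for $A$. Let $\varphi^*$ be the corresponding normal form.

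Now let $f$ be a string on $\Omega_i$ and let $k\in G_0$. With $\varphi$ the restriction of $k^{-1}f$ to $\Delta$, we put
\begin{equation}\label{eq_letter}
f'(kB)=\big(\text{code of }\varphi^*,\;\;k\,c_B(\varphi)\big).
\end{equation}
Replacing $k$ with $ka$, for $a\in A$, replaces $\varphi$ with $a^{-1}\varphi$, and by (P1) leaves the right-hand side unchanged. Hence \eqref{eq_letter}, applied to all orbits, defines a string $f'$ on $\Omega_{i-1}$. For $g\in G_0$, replacing $f$ and $k$ with $gf$ and $gk$ leaves $\varphi$ unchanged, so $(gf)'=gf'$. Finally, each $t\in k\,c_B(\varphi)$ maps $B$ to $kB$, and the restriction of $t^{-1}f$ to $\Delta$ is $\varphi^*$. Thus $f'(kB)$ determines $f$ on all members of $\Omega_i$ contained in $kB$, which proves injectivity.

\smallskip

\textsl{A placement for $G_0$.} Composing the four mappings, we turn a string $f$ on $\Omega$ into a string $\bar f$ on $\Omega_0$. Let $c_0(f)$ be the coset that \eqref{eq_trivial} assigns to $\bar f$ for the group $G_0$. Property~(P1) holds because $f\mapsto\bar f$ commutes with $G_0$. For $t\in c_0(f)$ the string $\overline{t^{-1}f}=t^{-1}\bar f$ is constant, so (P2) follows from injectivity.

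\smallskip

\textsl{A placement for $G$.} For each left coset $hG_0$ in $G$, form the set $h\,c_0(h^{-1}f)$. It does not depend on the representative $h$, and the string $t^{-1}f$ is constant as $t$ ranges over it. Let $c(f)$ be the union of those sets for which this string has the lexicographically least code. Then (P2) holds by construction, and (P1) follows on replacing $f$ and $h$ with $gf$ and $gh$. By \eqref{eq_coset} the union is a coset, so we can compute it as the smallest coset containing its parts. No step depends on a choice of generators, which proves~(i).

\smallskip

\textsl{Running time.} Consider a call with parameters $s$ and $\Omega$. For each of at most $s^4$ representatives $h$, each $i$, and each member of $\Omega_{i-1}$, it makes one recursive call on a set $\Delta$. For fixed $h$ and $i$, the sizes of these sets add up to $|\Omega_i|\le|\Omega|$. Therefore, if the initial set has $m$ elements, the sizes of the sets in all calls at depth $\ell$ add up to at most
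$$
m\prod_{j<\ell}4\,n^{4/2^j}\;\le\;4^\ell n^8m.
$$
The sets are nonempty, so by \eqref{eq_depth} the number of calls is polynomial in $n+m$.

At depth $\ell$ we have $r=2^\ell$, so all cosets have codes of length polynomial in $n$. A passage from $f$ to $f'$ multiplies the total length of the words by at most a constant and adds a term polynomial in $n+m$. Recursive calls return only cosets, so the words met at depth $\ell$ result from at most $4(\ell+1)$ passages. By \eqref{eq_depth} their total length in any string stays polynomial. Apart from its recursive calls, each call therefore takes polynomial time, by Section~\ref{sect_cosets} and Lemma~\ref{lem_pairs}. This proves~(ii).
\end{proof}

\section{Building a Canonical Form for any Polytope}\label{sect_numbering}

A \textsl{numbering} of a $k$-element set $X$ is a bijection $\lambda:[k]\to X$. For a relation $R$ among elements or tuples of elements of $X$, we write $\lambda^{-1}R$ for the corresponding relation on $[k]$.

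\begin{proposition}\label{prop_can}
To each admissible lattice $L$ one can assign a nonempty set $\Can(L)$ of numberings of $L$ such that
\begin{enumerate}[\quad\rm(i)]
\item $\Can(L')=\theta\,\Can(L)$ for each isomorphism $\theta:L\to L'$;
\item all members of $\Can(L)$ pull the order of $L$ back to the same lattice $L^*$;
\item $\Can(L)$ is a coset $\lambda\Aut(L^*)$, computable in time polynomial in $|L|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument for \eqref{eq_coset} shows that (i) and (ii) imply $\Can(L)=\lambda\Aut(L^*)$. We define $\Can(L)$ by induction on the length of $L$, the one-element lattice having only one numbering.

Fix an atom $v$ of $L$, and let $M=[v,\one]^*$, a lattice on a set $[n]$. (For a polytope, $v$ is a vertex and $M$ is the canonical form of its vertex figure.) For a chain $a\lessdot b\lessdot c$, call the middle element of $[a,c]$ other than $b$ the \textsl{completion} of $(a,b,c)$. Put $X_0=[v,\one]\cup\{\zero\}$, and let $X_{j+1}$ consist of $X_j$ and the completions of all such chains contained in $X_j$. The set $X_0$ contains a flag of $L$. If $X_{j+1}=X_j$, then along with any flag $X_j$ contains the flags that differ from it in one element, so $X_j=L$. Hence we reach $L$ in at most $|L|$ steps.

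We build cosets $\Lambda_j$ of numberings of $X_j$ with the following property: the restrictions to $[n]$ of the members of $\Lambda_j$ are pairwise distinct and belong to $\Can([v,\one])$. If $\Lambda_j=\lambda G$, restriction thus identifies $G$ with a subgroup of $\Aut(M)$, which acts on $[k]$ for $k=|X_j|$. We obtain $\Lambda_0$ by extending each member of $\Can([v,\one])$ with $n+1\mapsto\zero$.

\smallskip

\textsl{Refining by a relation.} Let $R\subseteq(X_j\sqcup X_j^3)^2$. Order $[k]\sqcup[k]^3$ by putting $[k]$ first and then the triples lexicographically, and order $\Omega=([k]\sqcup[k]^3)^2$ lexicographically. With $c$ the placement of Proposition~\ref{prop_normal} for $G$ acting on $\Omega$, we put
$$
\Lambda_j[R]=\lambda\;c(\lambda^{-1}R)\;\subseteq\;\Lambda_j .
$$
By (P1) this coset does not depend on $\lambda\in\Lambda_j$. By (P2) all its members pull $R$ back to the same relation $R^*$.

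\smallskip

\textsl{Extending to $X_{j+1}$.} Let $\nu$ be the partial mapping from $X_j\sqcup X_j^3$ onto $X_{j+1}$ which sends each element of $X_j$ to itself and each chain $a\lessdot b\lessdot c$ to its completion. We refine $\Lambda_j$ by
$$
R=\{(\alpha,\beta)\mid\nu(\alpha)\text{ and }\nu(\beta)\text{ are defined and equal}\}.
$$
Then $R^*$ is an equivalence relation on a subset of $[k]\sqcup[k]^3$. Number its classes in the order of their least members; the class of $i\in[k]$ receives the number $i$. For $\mu\in\Lambda_j[R]$, the mapping $\alpha\mapsto\nu(\mu\alpha)$ induces a bijection from the classes to $X_{j+1}$, and hence a numbering $\mu^+$ of $X_{j+1}$ which extends $\mu$. Let $\Lambda_{j+1}$ be the set of all $\mu^+$.

If $\Lambda_j[R]=\mu A$, each $a\in A$ preserves $R^*$ and so induces a permutation $a^+$ of the classes. The mapping $a\mapsto a^+$ is a homomorphism, and $(\mu a)^+=\mu^+a^+$. Thus $\Lambda_{j+1}$ is a coset, which we compute from $\mu$ and generators of $A$. It inherits the required property from $\Lambda_j$.

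\smallskip

\textsl{Choosing the atom.} When $X_j=L$, we refine once more, by the order relation of $L$, and call the result $\Lambda(v)$. All members of $\Lambda(v)$ pull the order back to the same relation. Let $\Can(L)$ be the union of the $\Lambda(v)$ over those atoms $v$ for which the matrix of this relation is lexicographically least. Then (ii) holds.

Let $\theta:L\to L'$ be an isomorphism. By induction, $v$ and $\theta(v)$ give the same lattice $M$, and $\theta$ carries the coset $\Lambda_0$ of $v$ to that of $\theta(v)$. Using the representatives $\lambda$ and $\theta\lambda$, we then submit identical data to Proposition~\ref{prop_normal} at each step of the two constructions. Hence $\Lambda(\theta(v))=\theta\Lambda(v)$, and (i) follows.

Finally, we compute and store $\Can([x,\one])$ for all $x\in L$, by decreasing rank of $x$. There are at most $|L|^2$ pairs $x\lessdot v$. Each of them requires at most $|L|+1$ applications of Proposition~\ref{prop_normal}, with $n\le|L|$ and $|\Omega|\le4|L|^6$. The union that defines $\Can([x,\one])$ is a coset, so it is the smallest coset containing its parts. This proves~(iii).
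\end{proof}

Theorem~\ref{thm_main} follows. For $\lambda\in\Can(L)$, the mapping $\lambda:L^*\to L$ is an isomorphism, and $\Aut(L)=\lambda\Aut(L^*)\lambda^{-1}$. By (i), isomorphic lattices have the same form $L^*$. A polytope is self-dual exactly when its face lattice and the opposite lattice have the same form.

We have not tried to optimize the degree of the polynomial, which is large. Proposition~\ref{prop_can} makes no use of convexity, so it covers all finite abstract polytopes that are lattices. Also, a convex polytope may be given by its vertex-facet incidences: the face lattice can be built from them in time polynomial in the number of faces \citep{KP02}, and so the whole computation remains polynomial in that number.

\section{Building a Polytope of Fixed Dimension for any Graph}\label{sect_skeleton}

Fix $d\ge4$, and let $\Gamma=(V,E)$ be a simple graph with $n\ge4$ nodes, all of degree at least $2$. In the polytope of \citet{Doignon} each node has its own coordinate, so the dimension is $n$. \citet{KS} encode $\Gamma$ in a stacked polytope of dimension $n-1$. To keep the dimension fixed, we place the nodes on a cyclic polytope.

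Take the cyclic $d$-polytope whose vertices, in their order on the moment curve, are
$$
z_1,\dots,z_{d-4},\;a_1,b_1,\;\dots,\;a_n,b_n,
$$
where $V=[n]$. We call them the \textsl{old} vertices. This polytope is simplicial and its skeleton is complete. By Gale's evenness condition \citep[Theorem~0.7]{Ziegler}, each link $e=\{u,v\}$ gives a facet with vertex set
$$
F_e=\{z_1,\dots,z_{d-4},\,a_u,b_u,a_v,b_v\}.
$$

To \textsl{stack} a vertex $p$ on a facet $F$ of a simplicial polytope is to add a point $p$ beyond $F$ and beneath all other facets. This replaces $F$ with the facets $(F\setminus\{x\})\cup\{p\}$, for $x\in F$, and it changes the skeleton only by joining $p$ to the vertices of $F$. For each link $e$ we stack a vertex $p_e$ on $F_e$. Then, for each of the two nodes $u$ of $e$, we stack a vertex $q_{e,u}$ on $(F_e\setminus\{b_u\})\cup\{p_e\}$. Let $S_d(\Gamma)$ be the skeleton of the resulting simplicial $d$-polytope. It can be written down from $\Gamma$ in polynomial time.

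\begin{proposition}\label{prop_skeleton}
For graphs $\Gamma$ and $\Gamma'$ as above:
\begin{enumerate}[\quad\rm(i)]
\item $S_d(\Gamma)$ and $S_d(\Gamma')$ are isomorphic if and only if $\Gamma$ and $\Gamma'$ are isomorphic;
\item the graphs $S_4(\Gamma)$ and $\Gamma$ have isomorphic automorphism groups.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since the old vertices form a clique, adjacency in $S_d(\Gamma)$ does not involve the order of the nodes. Hence an isomorphism of graphs induces an isomorphism of skeleta.

Conversely, the $q_{e,u}$ have degree $d$, the $p_e$ have degree $d+2$, and the old vertices have degree at least $2n+d-5\ge d+3$. So an isomorphism of skeleta respects the three kinds of vertices. For an old vertex $x$, let $E(x)$ be the set of links $e$ such that $x$ is adjacent to $p_e$. Then $E(z_i)=E$, while $E(a_u)=E(b_u)$ is the set of links containing $u$. As all nodes have degree at least $2$, the latter sets differ from $E$ and from one another. Thus the skeleton determines the pairs $\{a_u,b_u\}$. A node $u$ belongs to a link $e$ exactly when its pair is adjacent to $p_e$. Therefore an isomorphism of skeleta induces an isomorphism of graphs.

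(ii) The proof of (i) gives a homomorphism from $\Aut(S_4(\Gamma))$ onto $\Aut(\Gamma)$. An element of its kernel fixes each $p_e$ and stabilizes each pair $\{a_u,b_u\}$. Outside the old vertices, $a_u$ has $3\deg(u)$ neighbors and $b_u$ has $2\deg(u)$, so both are fixed. So is $q_{e,u}$, the only neighbor of $p_e$ not adjacent to $b_u$. For $d=4$ there is no $z_i$, and so the kernel is trivial.
\end{proof}

We can now prove Theorem~\ref{thm_skeleton}. To any nonempty graph add three nodes, each linked to all other nodes. The new graph meets our assumptions. Its complement is the old complement together with three isolated nodes, so the operation preserves both isomorphism and non-isomorphism. Proposition~\ref{prop_skeleton}(i) then reduces graph isomorphism to the isomorphism of skeleta of simplicial $d$-polytopes. The second assertion follows from Proposition~\ref{prop_skeleton}(ii) and the theorem of \citet{Frucht} that each finite group is the automorphism group of a finite $3$-regular graph.

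For comparison, skeleta of $3$-polytopes are planar, and their isomorphism is decidable in linear time \citep{HW}. The second assertion is also special to skeleta: no fixed dimension yields all finite groups as combinatorial automorphism groups of polytopes \citep{CLS}.

\begin{thebibliography}{99}\small

\bibitem[Babai(2016)]{Babai}
Babai, L. (2016). Graph isomorphism in quasipolynomial time. \emph{Proc.\ 48th ACM STOC}, 684--697.

\bibitem[Babai and Luks(1983)]{BL}
Babai, L., Luks, E.M. (1983). Canonical labeling of graphs. \emph{Proc.\ 15th ACM STOC}, 171--183.

\bibitem[Bj\"orner(1981)]{Bjorner}
Bj\"orner, A. (1981). On complements in lattices of finite length. \emph{Discrete Math.} 36, 325--326.

\bibitem[Chirvasitu et~al.(2019)]{CLS}
Chirvasitu, A., Ladisch, F., Sober\'on, P. (2019). Non-commutative groups as prescribed polytopal symmetries. arXiv:1907.10022.

\bibitem[Doignon(2018)]{Doignon}
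Doignon, J.-P. (2018). Any finite group is the group of some binary, convex polytope. \emph{Discrete Comput.\ Geom.} 59, 451--460. arXiv:1602.02987.

\bibitem[Frucht(1949)]{Frucht}
Frucht, R. (1949). Graphs of degree three with a given abstract group. \emph{Canad.\ J.\ Math.} 1, 365--378.

\bibitem[Hopcroft and Wong(1974)]{HW}
Hopcroft, J.E., Wong, J.K. (1974). Linear time algorithm for isomorphism of planar graphs. \emph{Proc.\ 6th ACM STOC}, 172--184.

\bibitem[Kaibel and Pfetsch(2002)]{KP02}
Kaibel, V., Pfetsch, M.E. (2002). Computing the face lattice of a polytope from its vertex-facet incidences. \emph{Comput.\ Geom.} 23, 281--290.

\bibitem[Kaibel and Pfetsch(2003)]{KP03}
Kaibel, V., Pfetsch, M.E. (2003). Some algorithmic problems in polytope theory. In \emph{Algebra, Geometry, and Software Systems}, Springer, 23--47. arXiv:math/0202204.

\bibitem[Kaibel and Schwartz(2003)]{KS}
Kaibel, V., Schwartz, A. (2003). On the complexity of polytope isomorphism problems. \emph{Graphs Combin.} 19, 215--230. arXiv:math/0106093.

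\bibitem[Luks(1982)]{Luks82}
Luks, E.M. (1982). Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J.\ Comput.\ System Sci.} 25, 42--65.

\bibitem[Luks(1999)]{Luks99}
Luks, E.M. (1999). Hypergraph isomorphism and structural equivalence of Boolean functions. \emph{Proc.\ 31st ACM STOC}, 652--658.

\bibitem[McMullen and Schulte(2002)]{MS}
McMullen, P., Schulte, E. (2002). \emph{Abstract Regular Polytopes}. Cambridge University Press.

\bibitem[Miller(1983)]{Miller}
Miller, G.L. (1983). Isomorphism of graphs which are pairwise $k$-separable. \emph{Inform.\ and Control} 56, 21--33.

\bibitem[Schweitzer and Wiebking(2019)]{SW}
Schweitzer, P., Wiebking, D. (2019). A unifying method for the design of algorithms canonizing combinatorial objects. \emph{Proc.\ 51st ACM STOC}, 1247--1258. arXiv:1806.07466.

\bibitem[Seress(2003)]{Seress}
Seress, \'A. (2003). \emph{Permutation Group Algorithms}. Cambridge University Press.

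\bibitem[Ziegler(1995)]{Ziegler}
Ziegler, G.M. (1995). \emph{Lectures on Polytopes}. Springer.

\end{thebibliography}

\end{document}
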